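\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,indentfirst,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\proof{{\bf Proof. }}
\def\qed{\hfill$\square$\medskip}
\DeclareMathOperator{\Le}{Le}
\DeclareMathOperator{\ord}{ord}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\A{{\mathcal A}}
\def\LL{{\mathcal L}}
\def\M{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\DD{{\mathcal D}}
\def\s{{\vec s}}

\title{Exact Denominators of Certain Linear Forms\\ in Generalized Polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\flushleft UDK 511.36}

{\it Abstract.}
We determine the denominators in the expansion of a Sorokin-type multiple integral in generalized polylogarithms. Zlobin's upper bound is sharpened and freed of its hypotheses. For parameters proportional to $n$, we find the exact power of almost every large prime in the denominators, and hence their exact rate of growth.

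\section{Introduction}

Let $\s=(s_1,\dots,s_l)$ be a vector of positive integers, of weight $w(\s)=s_1+\dots+s_l$. The corresponding generalized polylogarithm is
$$
\Le_{\s}(z)=\sum_{n_1\ge\dots\ge n_l\ge1}\frac{z^{n_1}}{n_1^{s_1}\cdots n_l^{s_l}},\qquad |z|<1 .
$$
We also put $\Le_\emptyset=1$. These functions are linearly independent over $\C(z)$ \cite[Corollary 1]{zl-exp}. For integers $b_i>a_i\ge1$ and $c_i\ge0$ we consider the expansion
\begin{equation}\label{S}
S(z)=\int_{[0,1]^m}\prod_{i=1}^m\frac{x_i^{a_i-1}(1-x_i)^{b_i-a_i-1}}{(1-zx_1\cdots x_i)^{c_i}}\,dx_1\cdots dx_m
=\sum_{w(\s)\le m}P_{\s}(z)\Le_{\s}(z).
\end{equation}
Here $P_{\s}\in\A\otimes\Q$, where $\A=\Z[z,z^{-1},(1-z)^{-1}]$. Under the inequalities of \cite{zl-exp}, the $P_{\s}$ are polynomials in $z^{-1}$. Denote by $Q_k$ the least positive integer such that $Q_kP_{\s}\in\A$ for all $\s$ of weight $k$. Our aim is to find the true size of $Q_k$.

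Write $D_n$ for the least common multiple of $1,\dots,n$, with $D_0=1$. D.V.~Vasilyev \cite{vas} conjectured that his $m$-fold analogue of Beukers' integral \cite{beu} is a linear form in zeta values with denominator $D_n^m$. W.~Zudilin \cite{zud} obtained this form with a larger denominator. C.~Krattenthaler and T.~Rivoal \cite{kr} proved the conjecture up to a factor $2$. S.A.~Zlobin \cite[Theorem 1]{zl} showed, under several restrictions on the parameters, that $Q_k$ divides $D_{\Delta'}^{m-k}$ for an explicit $\Delta'$, and deduced the conjecture from this. Bounds for more general multiple series are given in \cite{cfr}. For special families of integrals, the group method of G.~Rhin and C.~Viola removes further primes from the denominator; see \cite{rv,bz}. Geometric methods are applied to denominators in \cite{fr,kerr}. All these results are upper bounds.

We prove three theorems. Theorem \ref{T1} in Section \ref{sec-upper} gives $Q_k\mid D_\Delta^{m-k}$ for all parameters, with an improved $\Delta$. The main result is Theorem \ref{T2} in Section \ref{sec-exact}. For $(a_i,b_i,c_i)=(\alpha_in,\beta_in,\gamma_in)$, in any dimension and any direction, it gives the equality
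$$
\lim_{n\to\infty}\frac{\log Q_k}{n}=\int_0^\infty\max(\delta_k(\xi),0)\,\frac{d\xi}{\xi^2}.
$$
The step function $\delta_k$ is defined by finite-dimensional linear algebra over $\Q(z)$, and $\delta_k(n/p)$ is the exact exponent of almost every large prime $p$. Theorem \ref{T3} shows that $\delta_k$ is eventually periodic. It also shows that $\Delta$ is asymptotically optimal for all directions outside finitely many hyperplanes.

We regard $S(z)$ as a period, in the manner of Goncharov--Manin \cite{gm} and Brown \cite{brown}. We then use a twisted form of Mazur's theorem on Frobenius and the Hodge filtration \cite{maz}, \cite[\S8]{bo}, a theorem of Esnault and Viehweg \cite{ev}, and Katz's middle convolution \cite{katz}. Lemmas \ref{pole}, \ref{van}, \ref{frob} and \ref{irr} adapt known results. The new steps are Lemma \ref{lattice}, which computes the denominators of a whole lattice of linear forms, and Lemma \ref{gen}, which shows that one integral already attains them.

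\section{An upper bound without restrictions}\label{sec-upper}

We integrate one variable at a time and keep track of denominators and poles. A procedure of this kind is suggested in \cite[Remark 1]{bz}.

For $\s\ne\emptyset$ let $\s^{\,-}=(s_1-1,s_2,\dots,s_l)$, where a zero first entry is deleted. Then
\begin{equation}\label{diff}
\Le_{\s}'=\kappa_{\s}\Le_{\s^{\,-}},
\end{equation}
where $\kappa_{\s}$ is $1/z$ if $s_1>1$, is $1/(z(1-z))$ if $s_1=1<l$, and is $1/(1-z)$ if $\s=(1)$.

Fix an integer $\Delta\ge0$ and put $\LL_k=\sum_{w(\s)\le k}D_\Delta^{w(\s)-k}\A\Le_{\s}$. For a linear form $g$ and $\tau\in\{0,1,\infty\}$, let $\deg_\tau g$ be the largest pole order of its coefficients at $\tau$. A zero counts as a pole of negative order.

\begin{lemma}\label{prim}
Let $g\in\LL_k$ be holomorphic at $0$, and let
$$
\deg_0g\le\mu_0+1,\qquad \deg_1g\le\mu_1+1,\qquad \deg_\infty g\le\mu_\infty-1,
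$$
where $0\le\mu_\tau\le\Delta$. Then $\int_0^zg(t)\,dt$ belongs to $\LL_{k+1}$ and has $\deg_\tau\le\mu_\tau$ for each $\tau$.
\end{lemma}
\proof
Define an operator $I$ on Laurent series by $Iz^n=z^{n+1}/(n+1)$ for $n\ne-1$ and $Iz^{-1}=0$. We prove the assertion for $Ig$ by induction on $k$, without assuming that $g$ is holomorphic. Since $D_\Delta^{-1}\LL_k\subset\LL_{k+1}$, it suffices to treat $g=P\Le_{\s}$ with $P\in\A$ and $w(\s)=k$.

The partial fraction expansion of $P$ has integer coefficients. Hence
$$
P=P_1'+\frac{e_0}{z}+\frac{e_1}{1-z},\qquad e_0,e_1\in\Z,\quad D_\Delta P_1\in\A,\quad \deg_\tau P_1\le\mu_\tau .
$$
By (\ref{diff}), the last two terms contribute an integer combination of polylogarithms of weight $k+1$. The first term contributes
$$
P_1\Le_{\s}-e-I(P_1\Le_{\s}'),
$$
where $e$ is the constant term of $P_1\Le_{\s}$. For $n\le\Delta$, the coefficient of $z^n$ in $\Le_{\s}$ lies in $D_\Delta^{-k}\Z$. So $D_\Delta^{k+1}e\in\Z$. Finally, $D_\Delta P_1\Le_{\s}'$ is zero if $k=0$. If $k>0$, it lies in $\LL_{k-1}$ and satisfies the three inequalities, so the induction hypothesis applies. \qed

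Put $a_{m+1}=b_{m+1}=0$. For $1\le i\le j\le m$ define
\begin{equation}\label{nu}
\begin{gathered}
\nu^0_{ij}=b_{j+1}-a_i,\qquad
\nu^\infty_{ij}=b_i-a_{j+1}-\sum_{r=i}^jc_r,\\
\nu^1_{ij}=\sum_{r=i}^jc_r-\sum_{r=i+1}^j(b_r-a_r).
\end{gathered}
\end{equation}

\begin{theorem}\label{T1}
Let $b_i>a_i\ge1$ and $c_i\ge0$ be any integers, and let $\Delta=\max_{\tau,i,j}\nu^\tau_{ij}-1$. Then the expansion (\ref{S}) holds, and $D_\Delta^{m-w(\s)}P_{\s}\in\A$ for all $\s$.
\end{theorem}
\proof
We have $\Delta\ge0$ because $\nu^1_{mm}+\nu^\infty_{mm}=b_m>0$. Set $S_{m+1}=1$. For $i=m,\dots,1$ set $e=b_i-a_i-1$, $g=z^{a_i-1}(1-z)^{-c_i}S_{i+1}$, and
\begin{align}
S_i=z^{1-b_i}\int_0^z(z-t)^eg(t)\,dt
&=\sum_{r=0}^e(-1)^r\binom er z^{-a_i-r}\int_0^zt^rg(t)\,dt\label{e1}\\
&=z^{1-b_i}\sum_{r=0}^e\binom er(z-1)^{e-r}\int_0^z(1-t)^rg(t)\,dt.\label{e2}
\end{align}
Then $S=S_1$. Write $M_\tau=\max_{i\le j\le m}\nu^\tau_{ij}$. We show by descending induction that $S_i\in\LL_{m-i+1}$ and
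\begin{gather*}
\deg_0S_i\le\max(b_i,M_0+a_i)-1,\qquad \deg_\infty S_i\le\max(-a_i,M_\infty-b_i),\\
\deg_1S_i\le\max(0,M_1-e-1).
\end{gather*}
The bounds for $S_{i+1}$, or the equality $S_{m+1}=1$, together with (\ref{nu}) give
$$
\deg_0g\le\max(0,M_0),\qquad \deg_1g\le M_1,\qquad \deg_\infty g\le M_\infty-e-2 .
$$
Since $M_\tau\le\Delta+1$, Lemma \ref{prim} applies to every integral in (\ref{e1}) and (\ref{e2}). Hence $S_i\in\LL_{m-i+1}$. In (\ref{e1}) we may take $\mu_0=\max(0,M_0-r-1)$ and $\mu_\infty=\max(0,M_\infty-e-1+r)$, which gives the bounds at $0$ and $\infty$. In (\ref{e2}) we may take $\mu_1=\max(0,M_1-r-1)$, which gives the bound at $1$. \qed

{\bf Remark.}
In our indexing, the number used in \cite[Theorem 1]{zl} is $\Delta'=\max_i(b_i-d_i-\dots-d_m-2)$, where $0\le d_i\le c_i$ and $d_i+\dots+d_m<a_i$. The hypotheses there imply $\nu^1_{ij}\le\Delta'+1$. If $d_m<c_m$, the conditions on the $d_i$ give the same bound for $\nu^0_{ij}$ and $\nu^\infty_{ij}$, so $\Delta\le\Delta'$. If $d_m=c_m$ they give $\Delta\le\Delta'+1$, and in this boundary case the statement in \cite{zl} needs the extra unit. Indeed, $\int_0^1x^2(1-zx)^{-1}dx$ has $\Delta'=1$ but $Q_0=2$.

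The gain can be of order $n$. For
\begin{equation}\label{ex}
a_i=(m+1-i)n,\qquad b_i=(m+4-i)n,\qquad c_i=2n
\end{equation}
we have $\Delta=2n-1$, while $\Delta'\ge3n-1$.

\section{Linear forms and cohomology}

Let $\M$ be the $\Q(z)$-span of the $\Le_{\s}$ with $w(\s)\le m$. It has dimension $2^m$. Let $W_k$ be the span of those with $w(\s)\le k$.

For a prime $p$, let $\ord_p$ be the Gauss valuation of $\Q(z)$. On a polynomial, it is the least order of the coefficients. Let $R_p$ be the completion of its valuation ring. The derivation $d/dz$ preserves $R_p$. We keep the notation $W_k$ after extending scalars, and we differentiate by the rule (\ref{diff}).

\begin{lemma}\label{socle}
Let $v$ belong to $\M\otimes\C(z)$ or to $\M\otimes R_p[1/p]$, and let $k\ge0$. If $v'\in W_{k-1}$, then $v\in W_k$.
\end{lemma}
\proof
Elements of either field have Laurent expansions at $0$ and at $1$ (two-sided ones in the $p$-adic case), and a derivative has zero residues. Suppose that the top weight $r$ of $v=\sum P_{\s}\Le_{\s}$ exceeds $k$. The terms of weight $r$ in $v'$ vanish, so the $P_{\s}$ of weight $r$ are constants. The terms of weight $r-1$ also vanish, so $P_{\vec t}'+\sum_{\s^{\,-}=\vec t}P_{\s}\kappa_{\s}=0$ for each $\vec t$ of weight $r-1$. Taking residues at $0$ and $1$ shows that these constants are zero, a contradiction. \qed

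We now work over $\Q(z)$. Topological statements refer to a fixed transcendental complex value of $z$. Put $t_0=z$ and $t_i=zx_1\cdots x_i$. Let $U\subset(\PP^1)^m$ be given by $t_i\notin\{0,1,\infty,t_{i-1}\}$ for $1\le i\le m$. Consider the subvarieties
$$
\{t_i=t_{i-1}\}\quad(1\le i\le m),\qquad \{t_i=\dots=t_j=\tau\}\quad(1\le i\le j\le m,\ \tau=0,1,\infty).
$$
Every nonempty intersection of them is the transversal intersection of the minimal ones containing it; that is, they form a building set. Let $X$ be the closure of $U$ in the product of the blow-ups along these subvarieties. By \cite[Theorem 1.2]{li}, $X$ is smooth and $C=X\setminus U$ is a simple normal crossings divisor with one component for each subvariety. We denote the components by $E_i$ and $E^\tau_{ij}$ respectively, and put
$$
B=\sum_{i=1}^m(E_i+E^0_{im}),\qquad A=C-B .
$$

Let $V$ be the affine space with coordinates $x_i$, with the hypersurfaces $t_i=1$ removed. The ideals of all our subvarieties become principal on $V$, so $V$ maps to $X$. Conversely, each $x_i=t_i/t_{i-1}$ is a morphism $X\to\PP^1$. Hence $V$ is open in $X$. The faces $x_i=1$ and $x_i=0$ correspond to $E_i$ and $E^0_{im}$. Since $V$ is affine, its complement is a divisor, so $V=X\setminus A$.

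The integrand of (\ref{S}) is $f_{a,b,c}\,\omega$, where
$$
f_{a,b,c}=\prod_{i=1}^m\frac{x_i^{a_i}(1-x_i)^{b_i-a_i}}{(1-t_i)^{c_i}},\qquad
\omega=\frac{dx_1\cdots dx_m}{\prod_i x_i(1-x_i)}=\frac{z\,dt_1\cdots dt_m}{t_m\prod_i(t_{i-1}-t_i)} .
$$
Write $\Omega^j=\Omega^j_X(\log C)$. By letting $t_i,\dots,t_j$ tend to $\tau$ at a common rate, we find that $f_{a,b,c}$ has pole order $\nu^\tau_{ij}$ along $E^\tau_{ij}$. Its pole order along $E_i$ is $a_i-b_i$. In the same way, the divisor of $\omega$ as a section of $\Omega^m$ is exactly $A$.

All divisors below are supported on $C$. For $G=\sum G_EE$, let $K(G)$ be the complex $(\Omega^\bullet(G),d)$ and put
$$
H(G)=\mathbb H^m(X,K(G)),\qquad F^jH(G)=\text{the image of }\mathbb H^m(X,K^{\ge j}(G)).
$$

The next lemma is standard; compare \cite[\S2.2]{akr}. It holds over any ring over which $X$ is smooth and $C$ has relative normal crossings.

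\begin{lemma}\label{pole}
Let $G\le G'$. Suppose that for each $E$, all integers $e$ with $G_E<e\le G'_E$ are invertible. Then $K(G)\to K(G')$ is a quasi-isomorphism.
\end{lemma}
\proof
We may assume that $G'=G+E$. Take local coordinates adapted to $C$ in which $E=\{v=0\}$, and let $\iota$ be contraction with $v\,\partial/\partial v$. Then $d\iota+\iota d$ acts on $K(G')/K(G)$ as multiplication by $-G'_E$. So this quotient is acyclic. \qed

A {\it direction} is a collection of integers $\beta_i>\alpha_i\ge1$, $\gamma_i\ge0$. Given a direction, we write $f=f_{\alpha,\beta,\gamma}$ and $N=-\operatorname{div}f=\sum\nu_EE$. Real divisors are rounded coefficientwise. For $\xi>0$ put
$$
G_\xi=\lceil\xi N\rceil-C .
$$

\begin{lemma}\label{van}
Suppose that $\xi(\beta_i-\alpha_i)\notin\Z$ for all $i$. Let $G$ be $\lfloor\xi N\rfloor$ or $G_\xi$. Then $H^r(X,\Omega^j(G))=0$ for $r+j\ne m$, and $\dim H(G)=2^m$.
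\end{lemma}
\proof
Serre duality exchanges $H^r(\Omega^j(G))$ and $H^{m-r}(\Omega^{m-j}(-G-C))$, and $-G_\xi-C=\lfloor-\xi N\rfloor$. So it suffices to treat $G=\lfloor\xi N\rfloor$ for $\xi$ of either sign. We may take $\xi$ rational.

The connection $d-\xi\,d\log f$ on $\OO(G)$ has finite monodromy, and its residues $\{\xi\nu_E\}$ lie in $[0,1)$. For such a connection, the logarithmic complex computes the cohomology of $U$ with coefficients in the corresponding local system, and its Hodge spectral sequence degenerates at the first page \cite[\S2 and Theorem 3.2]{ev}. It remains to show that this cohomology lies in degree $m$ and has dimension $2^m$.

Forget the coordinates $t_m,\dots,t_1$ in turn. Each projection is a fibration with fibre $\PP^1\setminus\{0,1,\infty,t_{i-1}\}$. Up to a rank one factor, the direct image from the previous step is pulled back from the line $t_i\ne0,1,\infty$. Hence the monodromy around $t_i=t_{i-1}$ is a scalar, and it differs from $1$ by hypothesis. So at each step only $H^1$ is nonzero, and the rank doubles. \qed

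Call $G$ {\it admissible} if its coefficients along $B$ are negative. For such $G$, a class in $H(G)$ restricts on $V$ to a regular $m$-form. This form is defined up to the differential of a form that vanishes on the faces. By Stokes' formula and Theorem \ref{T1}, integration over $[0,1]^m$ gives a $\Q(z)$-linear map
$$
\Pi\colon H(G)\longrightarrow\M .
$$
It is compatible with enlarging $G$, and it takes the Gauss--Manin connection to $d/dz$.

\begin{lemma}\label{hodge}
The map $\Pi\colon H(-B)\to\M$ is an isomorphism. It takes $F^jH(-B)$ onto the span of the $\Le_{\s}$ with $w(\s)\ge j$.
\end{lemma}
\proof
Take the direction $\alpha_i=1$, $\gamma_i=4^{m+1-i}$, $\beta_i=2\gamma_i$. By (\ref{nu}), $\nu_E>0$ on $A$ and $\nu_E<0$ on $B$. So $\lfloor\xi N\rfloor=-B$ for small $\xi>0$, and $\dim H(-B)=2^m$ by Lemma \ref{van}.

The space $H(-B)$ is the de Rham cohomology of the pair $(V,B\cap V)$, and $F$ is the Hodge filtration of its mixed Hodge structure \cite{del}. Let $H_{(k)}$ be the same space in dimension $k\le m$. The group $H^1(\mathbb A^1,\{0,1\})$ has type $(0,0)$ and is spanned by $dx$. Hence multiplication by $dx_{k+1}\cdots dx_m$ is a morphism of mixed Hodge structures $H_{(k)}\to H(-B)$. It commutes with $\Pi$.

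For $w(\s)=k\ge1$, the form
$$
\frac{z\,dx_1\cdots dx_k}{\prod_{j=1}^l(1-t_{s_1+\dots+s_j})}
$$
has integral $\Le_{\s}$. It is regular on the $k$-dimensional space $V$, and it is a product of the logarithmic forms $dt_i/t_i$, $dt_i/(t_i(1-t_i))$ and $dt_k/(1-t_k)$. So its class lies in $F^kH_{(k)}$. The function $1$ comes from $H_{(0)}$. Thus $\Pi$ is surjective, hence bijective, and $\Le_{\s}\in\Pi F^{w(\s)}$.

The image of $H_{(k)}$ in $\M$ is $W_k$, and $F^{k+1}H_{(k)}=0$. Morphisms of mixed Hodge structures are strict, so $W_k\cap\Pi F^{k+1}=0$. The second assertion follows. \qed

For admissible $G$ and $0\le k\le m$ we define
\begin{equation}\label{delta}
\delta_k(G)=\max\bigl\{j-w(\s):\ w(\s)\ge k,\ \Le_{\s}\text{ occurs in an element of }\Pi F^jH(G)\bigr\},
\end{equation}
where $\max\emptyset=-\infty$. No prime enters this definition. The spaces $F^jH(G)$ can be found from a \v Cech complex, and $\Pi$ from the proof of Theorem \ref{T1}.

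\section{Action of Frobenius}

For all large $p$, the pair $(X,C)$ extends to a smooth projective scheme over $R_p$ with a relative normal crossings divisor. We consider only such primes, and assume that $p>m$. Let $H_p(G)$ be the analogue of $H(G)$ over $R_p$. For admissible $G$ put
$$
\Lambda_p(G)=\Pi H_p(G)\subset\M\otimes R_p[1/p].
$$
Let $\sigma$ be the endomorphism $z\mapsto z^p$ of $R_p$. It is finite and flat, and it preserves $\ord_p$.

The following is Mazur's theorem with a twist by $G$. We use the divided power method of \cite{bo}.

\begin{lemma}\label{frob}
There are $\sigma$-linear maps $\phi\colon H_p(G)\to H_p(pG)$, compatible with enlarging $G$, such that $(\phi v)'=pz^{p-1}\phi(v')$. If $H^r(\Omega^j(G))=0$ over $R_p$ for all $r+j>m$, then
$$
p^mH_p(pG)=\sum_{j=0}^mp^{m-j}R_p\,\phi\bigl(F^jH_p(G)\bigr).
$$
\end{lemma}
\proof
a) Choose a very ample bundle $L$ such that all the $L(E)$ are generated by global sections. The bundles $L$ and $L(E)$ embed $X$ in a product of projective spaces, and $\OO(E)$ is the restriction of a bundle $L_E=\OO(-1,1)$ on this product. The canonical sections of the $\OO(E)$ embed $X$ in the total space $Y$ of $\bigoplus_EL_E$. Here $E$ is cut out by a coordinate hypersurface $Y_E$. Raising all coordinates to the power $p$ gives a $\sigma$-linear lift $\phi$ of Frobenius on $Y$, with $\phi^*Y_E=pY_E$.

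Let $\DD$ be the $p$-adically completed divided power envelope of $X$ in $Y$, and let $J$ be its ideal. Put $J_r=\sum_{e=0}^rp^eJ^{[r-e]}$ for $r\ge0$, and $J_r=\DD$ for $r<0$. Consider the complexes with terms
$$
\widetilde K^j(G)=\DD\otimes\Omega_Y^j\bigl(\log\textstyle\sum Y_E\bigr)\bigl(\sum G_EY_E\bigr),\qquad
\widetilde T^j=J_{m-j}\widetilde K^j(G),\qquad T^j=p^{m-j}\Omega^j(G).
$$
We complete the sheaves on $X$ $p$-adically. This does not change their cohomology, since $X$ is projective.

b) The restrictions $\widetilde K(G)\to K(G)$ and $\widetilde T\to T$ are quasi-isomorphisms. To see this, choose local coordinates $(v,y)$ on $Y$ such that $X=\{y=0\}$ and the $Y_E$ are among the hypersurfaces $v_i=0$. Then $\DD$ is the completed divided power algebra $\OO_X\langle y\rangle$. Grade the complexes by total degree in $y$ and $dy$. The parts of degree $0$ are $K(G)$ and $T$.

The part of degree $e>0$ is a tensor product of two complexes. One factor is $K(G)$ or, in the case of $\widetilde T$, the complex with terms $p^{\max(m-e-j,0)}\Omega^j(G)$. The other is the degree $e$ part of the divided power de Rham complex in $y$. The latter is contractible, because $dy_i^{[r]}=y_i^{[r-1]}dy_i$.

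c) The lift $\phi$ maps $\widetilde K(G)$ to $\widetilde K(pG)$, and this defines $\phi$ on $H_p(G)$. It also acts on the corresponding complexes of forms over $\Z_p$, in which $dz$ is allowed. The Gauss--Manin connection is the connecting homomorphism for the subcomplex of multiples of $dz$. Since $\phi(dz)=pz^{p-1}dz$, we obtain the formula for $(\phi v)'$.

d) We have $\phi(J)\subset p\DD$. Hence $\phi(J_r)\subset p^r\DD$ for $0\le r\le m<p$. Also, $\phi$ is divisible by $p^j$ on $j$-forms. So there is a morphism
$$
p^{-m}\phi\colon\sigma^*\widetilde T\longrightarrow\widetilde K(pG).
$$
We claim that it induces an isomorphism on hypercohomology. All terms are torsion-free and complete, so it suffices to check that it is a quasi-isomorphism modulo $p$. This is a local question.

In the coordinates of b), the composite $\OO_X\to\DD\xrightarrow{\phi}\DD\to\OO_X$ is a lift $\phi_0$ of Frobenius with $\phi_0^*E=pE$. By b), our morphism may be replaced by $p^{-m}\phi_0\colon\sigma^*T\to K(pG)$. The complex $T/pT$ has zero differential, and its $j$th term is isomorphic to $\Omega^j(G)/p$. The induced map from $\sigma^*\Omega^j(G)/p$ to the $j$th cohomology sheaf of $K(pG)/p$ is $p^{-j}\phi_0$. This is the logarithmic inverse Cartier operator, tensored with $\OO(G)$. It is an isomorphism \cite[\S4.2]{di}, and the claim follows.

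e) Map $\bigoplus_{j=0}^mK^{\ge j}(G)$ to $T$ by multiplying the $j$th summand by $p^{m-j}$. This map is surjective, and in degree $i$ its kernel is a direct sum of copies of $\Omega^i(G)$. By the vanishing hypothesis, the kernel has no hypercohomology in degree $m+1$. Hence the image of $\mathbb H^m(T)$ in $H_p(G)$ is $\sum_jp^{m-j}F^jH_p(G)$. Together with d), this proves the lemma. \qed

Let $d_{k,p}(G)$ be the largest value of $-\ord_pP_{\s}$, taken over all elements $\sum P_{\s}\Le_{\s}$ of $\Lambda_p(G)$ and all $\s$ with $w(\s)\ge k$.

\begin{lemma}\label{lattice}
Let $G$ be admissible, with $H^r(\Omega^j(G))=0$ for $r+j>m$. Then $d_{k,p}(pG)=\delta_k(G)$ for all $k$ and all sufficiently large $p$.
\end{lemma}
\proof
After inverting one nonzero element of $\Z[z]$, all the cohomology modules attached to $G$ and to $-B$ are free, and the maps $\Pi$ are defined over the resulting ring. So the following statements hold for large $p$.
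\begin{itemize}
\item The vanishing hypothesis of Lemma \ref{frob} holds for $G$ and for $-B$.
\item $\Pi F^jH_p(-B)=\bigoplus_{w(\s)\ge j}R_p\Le_{\s}$, by Lemma \ref{hodge}.
\item The coefficients of $\Le_{\s}$ in $\Pi F^jH_p(G)$ form exactly $R_p$ if $\Le_{\s}$ occurs in $\Pi F^jH(G)$, and are zero otherwise.
\end{itemize}
By Lemma \ref{pole}, $H_p(-pB)=H_p(-B)$. So $\phi$ acts on $\M\otimes R_p[1/p]$. We have $\Pi\phi=\phi\Pi$ on $H_p(G)$. Indeed, both $G$ and $-B$ are at most $G'=\max(G,-B)$, and $H(G')=H(-B)$ by Lemma \ref{pole}.

Put $e_{\s}=p^{-w(\s)}\phi(\Le_{\s})$. Lemma \ref{frob} for $-B$ shows that the $e_{\s}$ generate $\bigoplus R_p\Le_{\s}$, so they form a basis of it. The formula for $(\phi v)'$, Lemma \ref{socle} and induction on $k$ give $\phi(W_k)\subset W_k$. Hence the $e_{\s}$ of weight less than $k$ span $W_{k-1}$, and $d_{k,p}$ may be computed in the basis $e_{\s}$.

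By Lemma \ref{frob} for $G$, the module $\Lambda_p(pG)$ is generated by the elements
$$
p^{-j}\phi\Bigl(\sum P_{\s}\Le_{\s}\Bigr)=\sum p^{w(\s)-j}\sigma(P_{\s})\,e_{\s},\qquad \sum P_{\s}\Le_{\s}\in\Pi F^jH_p(G).
$$
Comparing this with (\ref{delta}) completes the proof. \qed

\section{Exact denominators of linear form coefficients}\label{sec-exact}

Fix a direction. Let $Z$ be the sum of the components $E$ with $\nu_E=0$; they all lie in $A$. Let $u$ be an indeterminate. Denote by $K_u(G)$ the complex $\Omega^\bullet(G)$ with differential $d+u\,d\log f$, and by $H_u(G)$ its $m$th hypercohomology over $\Q(u,z)$. The Gauss--Manin connection in $z$ makes $H_u(G)$ a differential module. When $u$ is specialized to an integer $n$, multiplication by $f^n$ identifies $K_u(G)$ with $K(G+nN)$, compatibly with the connections.

\begin{lemma}\label{irr}
Let $G$ have coefficient $-1$ along each component of $Z$. Then the image $\NN$ of $H_u(G)\to H_u(G+Z)$ does not depend on $G$. For a transcendental complex value of $u$, it is zero or has irreducible monodromy.
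\end{lemma}
\proof
The residues of the two complexes are nonintegral away from $Z$. Along $Z$ they equal $1$ and $0$ respectively. A logarithmic complex computes cohomology with compact support if no residue is an integer $\le0$, and ordinary cohomology if no residue is an integer $>0$ \cite[\S1]{ev2}. Thus $\NN$ is the image of $H^m_c(U)\to H^m(U)$, with coefficients in the local system of $f^{-u}$.

Use the tower of fibrations from Lemma \ref{van}. At each step the direct images, with or without compact support, lie in degree $1$. They are therefore exact functors. So the image at the next step is the image of $H^1_c\to H^1$, with coefficients in the previous image multiplied by powers of $t_i$, $1-t_i$ and $t_{i-1}-t_i$. The last exponent is not an integer. This operation is middle convolution, which takes an irreducible local system to an irreducible one or to zero \cite[\S\S2.8--2.9]{katz}, \cite[\S1.2]{ds}. \qed

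\begin{lemma}\label{gen}
Let $G$ be as in Lemma \ref{irr}, and let $v\in H_u(G)$ have nonzero image in $\NN$. Then there is a nonzero $q\in\Z[u]$ with the following property. For large $n$, the class $v$ specializes to a class $v_n\in H(G+nN)$, and the coefficients of $\Pi v_n=\sum P_{\s}\Le_{\s}$ satisfy
$$
\min_{w(\s)=k}\ord_pP_{\s}=-d_{k,p}(G+nN)
$$
for $0\le k\le m$ and all primes $p\nmid q(n)$.
\end{lemma}
\proof
Let $\M_k^*$ be the dual of the differential module $\M/W_{k-1}$, and let $\rho_{\s}$ be its coordinate functionals. We first show that the $\rho_{\s}$ with $w(\s)=k$ generate $\M_k^*$ as a differential module. If they did not, they would all vanish on a nonzero differential submodule of $\M/W_{k-1}$. This submodule is a successive extension of trivial modules, so it contains a nonzero horizontal element. By Lemma \ref{socle}, that element lies in $W_k/W_{k-1}$, a contradiction.

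Next we show that the elements $v\otimes\rho_{\s}$ with $w(\s)=k$ generate $\NN\otimes\M_k^*$. We may give $u$ a transcendental complex value. Let $\mathcal I$ and $\mathcal U$ be the monodromy representations of the two factors. The algebraic monodromy group of $\mathcal I$ is reductive by Lemma \ref{irr}, and that of $\mathcal U$ is unipotent. These groups have no nontrivial common quotient. By Goursat's lemma, the monodromy is Zariski dense in their product.

Since $\mathcal I$ is irreducible, every invariant subspace of $\mathcal I\otimes\mathcal U$ therefore has the form $\mathcal I\otimes\mathcal U'$. Apply this to the submodule generated by our elements. The sub-connection defined by $\mathcal U'$ contains every $\rho_{\s}$ of weight $k$. Hence $\mathcal U'=\mathcal U$, as required.

Now invert one nonzero $g\in\Z[u,z]$, chosen so that over $\Z[u,z,g^{-1}]$:
\begin{itemize}
\item $m!$ is invertible, $(X,C)$ has good reduction, and $v$ is defined;
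\item all hypercohomology modules of $K_u(G)$ and $K_u(G+Z)$ are free, as are $\NN$ and $H_u(G+Z)/\NN$;
\item the generation statement just proved holds for every $k$.
\end{itemize}
These modules commute with base change. Let $q(u)$ be a nonzero coefficient of $g$ as a polynomial in $z$. If $p\nmid q(n)$, then $u\mapsto n$ maps our ring to $R_p$.

For large $n$, the divisor $G+Z+nN$ is admissible. So $\Pi$ on $H_p(G+nN)$ factors through $\NN\otimes R_p$. The $R_p$-linear map $\eta\otimes\rho\mapsto\rho(\Pi\eta)$ commutes with differentiation. Consequently, every coefficient of weight at least $k$ in $\Lambda_p(G+nN)$ is an $R_p$-linear combination of the $P_{\s}$ of weight $k$ and their derivatives. Differentiation does not lower $\ord_p$, which gives one inequality. The other holds because $\Pi v_n\in\Lambda_p(G+nN)$. \qed

Call $\xi>0$ {\it regular} if $\xi\nu_E\notin\Z$ whenever $\nu_E\ne0$. For regular $\xi$ put
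$$
\delta_k(\xi)=\delta_k(G_\xi).
$$
This is a step function with rational jumps, finitely many in each bounded interval, and $\delta_k\le m-k$. Put $\nu=\max_E\nu_E$. For $\xi<1/\nu$ we have $G_\xi\le-B$, so $\delta_k(\xi)\le0$ by Lemma \ref{hodge}.

\begin{theorem}\label{T2}
Fix a direction, and let
$$
a_i=\alpha_in+\alpha_i',\qquad b_i=\beta_in+\beta_i',\qquad c_i=\gamma_in+\gamma_i'\ge0
$$
with fixed integers $\alpha_i',\beta_i',\gamma_i'$. Suppose that none of the numbers (\ref{nu}), as a function of $n$, is a positive constant. This is automatic if all $\alpha_i',\beta_i',\gamma_i'$ are zero.

Then there is a nonzero $q\in\Z[u]$ such that, for every $\varepsilon>0$, all $n\ge n_0(\varepsilon)$ and all primes $p>\varepsilon n$ not dividing $q(n)$,
\begin{equation}\label{exact}
\min_{w(\s)=k}\ord_pP_{\s}=-\delta_k(n/p),\qquad 0\le k\le m .
\end{equation}
Moreover,
\begin{equation}\label{limit}
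\lim_{n\to\infty}\frac{\log Q_k}{n}=\int_{1/\nu}^\infty\max(\delta_k(\xi),0)\,\frac{d\xi}{\xi^2}.
\end{equation}
\end{theorem}
\proof
The integrand of $S$ is $f^n\omega'$, where $\omega'=f_{\alpha',\beta',\gamma'}\,\omega$. By hypothesis, $f_{\alpha',\beta',\gamma'}$ has no pole along $Z$. Since $\omega$ vanishes along $A$, the form $\omega'$ is a section of $\Omega^m(G)$ for some $G$ with coefficient $-1$ along $Z$.

Let $v\in H_u(G)$ be its class. Then $\Pi v_n=S$, which is positive for $0<z<1$. Since $\Pi$ factors through $H(G+Z+nN)$ for all large $n$, the image of $v$ in $\NN$ is nonzero. Take $q$ from Lemma \ref{gen}, and multiply it by all $\nu_Eu+e$ with $\nu_E\ne0$, $e\in\Z$ and $|e|\le|G_E|$.

If $p\nmid q(n)$, then $n/p$ is regular and $\lfloor(G+nN)/p\rfloor=G_{n/p}$. Lemma \ref{pole} over $R_p$ gives
$$
\Lambda_p(G+nN)=\Lambda_p(pG_{n/p}).
$$
For $p>\varepsilon n$, only finitely many divisors $G_{n/p}$ occur. By Lemma \ref{van}, Lemma \ref{lattice} applies to each of them once $n$ is large. Together with Lemma \ref{gen}, this gives (\ref{exact}).

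By Theorem \ref{T1}, each prime contributes at most $m\log\Delta$ to $\log Q_k$, and $\Delta=\nu n+O(1)$. So the primes $p\le\varepsilon n$ contribute at most $(m\varepsilon+o(1))n$. Only $O(1)$ larger primes divide $q(n)$, and they contribute $O(\log n)$. By (\ref{exact}) and the prime number theorem, the remaining primes contribute
$$
n\int_{1/\nu}^{1/\varepsilon}\max(\delta_k(\xi),0)\,\frac{d\xi}{\xi^2}+o(n).
$$
Letting $\varepsilon\to0$ gives (\ref{limit}). \qed

{\bf Remark.}
We make no claim of exactness for the excluded constant terms, where arithmetic of another kind appears. For example, take $a=(n,n,2n,2n)$, $b=(2n+1,2n+1,4n+1,4n+1)$ and $c=(0,0,0,1)$. Then the coefficient of $\Le_3$ is $-2z^{-2n}\sum_{r=n+1}^{2n}1/r$.

\medskip
We now describe $\delta_k$ at the two ends of its range. For regular $\xi$, let $h(\xi)$ be the largest $j$ such that $F^jH_u(G_\xi)$ has nonzero image in $\NN$. It is well defined, since $\NN\ne0$ by the last proof. Multiplication by $f$ identifies $K_{u+1}(G_\xi)$ with $K_u(G_{\xi+1})$, so $h$ has period $1$.

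By Lemma \ref{pole}, the space $\Pi H(G_\xi)$ does not depend on $\xi$. Let $m^*$ be the largest weight occurring in it. For $k>m^*$ we have $\delta_k=-\infty$.

\begin{theorem}\label{T3}
{\rm a)} Let $0\le k\le m^*$. Then $\delta_k(\xi)\le h(\xi)-k$ for all regular $\xi$, and equality holds when $\xi$ is sufficiently large.

{\rm b)} If $\nu$ divides none of the numbers $\beta_i-\alpha_i$, then $\delta_0(\xi)\ge1$ on an open interval with left endpoint $1/\nu$.
\end{theorem}
\proof
a) We have $G_\xi+Z=\lfloor\xi N\rfloor$. By Lemma \ref{van}, the hypercohomology of $K_u^{\ge j}(G_\xi)$ and of $K_u(G_\xi+Z)$ over $\Q(z)[u]$ is free and commutes with specializing $u$. For $j>h(\xi)$, the map between these modules is zero. So it is zero at $u=0$, and $\Pi F^jH(G_\xi)=0$. This proves the inequality.

Now fix a regular $\xi\in(0,1)$ and choose $v\in F^{h(\xi)}H_u(G_\xi)$ with nonzero image in $\NN$. For large $n$ we have $v_n\in F^{h(\xi)}H(G_{\xi+n})$. Since $k\le m^*$, Lemma \ref{gen} shows that $\Pi v_n$ has a nonzero coefficient of weight $k$. Hence $\delta_k(\xi+n)\ge h(\xi)-k$. Only finitely many divisors $G_\xi$ occur for $0<\xi<1$, so a) follows.

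b) Put $G=G_{1/\nu}$. Then $G\le-B$, and Lemma \ref{van} applies to $G$. For $\xi$ slightly larger than $1/\nu$ we have $G_\xi=G+E^*$, where $E^*\ne0$ is the sum of the components with $\nu_E=\nu$.

The divisor of $\omega$ is exactly $A=C-B$. So $\omega$ belongs to $H^0(\Omega^m(B-C))$, and hence to $H^0(\Omega^m(-G-C))$. It does not belong to the subspace $H^0(\Omega^m(-G_\xi-C))$, whose elements vanish twice along $E^*$. By Serre duality, there is a class in $H^m(\OO(G))$ that is orthogonal to this subspace but not to $\omega$. Its image is zero in $H^m(\OO(G_\xi))$ and nonzero in $H^m(\OO(-B))$.

By Lemma \ref{van}, this class lifts to an element $\eta\in H(G)$. For any divisor $G'$, the space $F^1H(G')$ is the kernel of $H(G')\to H^m(\OO(G'))$. So $\Pi\eta$ lies in $\Pi F^1H(G_\xi)$ but not in $\Pi F^1H(-B)$. By Lemma \ref{hodge}, $\Le_\emptyset$ occurs in $\Pi\eta$. Thus $\delta_0(\xi)\ge1$. \qed

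By part a), the limit (\ref{limit}) is a rational number plus a finite integer combination of values of $\Gamma'/\Gamma$ at rational points. Part b) and Theorem \ref{T2} give the optimality of Theorem \ref{T1}.

\begin{corollary}
Under the hypotheses of Theorems \ref{T2} and \ref{T3}\,b), there is $\theta>0$ such that all but $O(1)$ of the primes between $(1-\theta)\Delta$ and $\Delta$ divide $Q_0$. So $\Delta$ cannot be replaced by $(1-\varepsilon)\Delta$ for any $\varepsilon>0$. This applies, for instance, to the parameters (\ref{ex}).
\end{corollary}

We finish with the integrals of \cite[Corollary 1]{zl}, writing $n$ in place of $n+1$. Their values at $z=1$ include Vasilyev's integrals. Here Theorem \ref{T1} gives $Q_k\mid D_{n-1}^{m-k}$, as in \cite{zl}.

\begin{corollary}
Let $a_i=n$, $b_i=2n$ and $c_i=\gamma_in$, where $\gamma_i\in\{0,1\}$ and $\gamma_m=1$. There is $\theta>0$ such that, for every $\varepsilon>0$ and $0\le k\le m$, all but $O(1)$ of the primes with $\varepsilon n<p<\theta n$ satisfy $\ord_pQ_k=m-k$. For $m=3$ and $\gamma=(0,1,1)$ we have $Q_0=e^{3n+o(n)}$.
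\end{corollary}
\proof
Here $\nu_E\le1$ on $A$ and $\nu_E=-1$ on $B$. Hence $\lceil\xi\rceil N-A\le G_\xi$ for regular $\xi$, and the integral with $n=\lceil\xi\rceil$ lies in $\Pi F^mH(G_\xi)$. This integral is nonzero, so $h(\xi)=m$ by the proof of Theorem \ref{T3}\,a). For $n=1$ it is $z^{-1}$ times a polylogarithm of weight $m$, so $m^*=m$. The first assertion now follows from Theorems \ref{T2} and \ref{T3}.

Let $m=3$ and $\gamma=(0,1,1)$. Then $S(1)=2P_{2,1}(1)\zeta(3)+P_\emptyset(1)$, and this number is Beukers' integral of index $n-1$ \cite[\S\S1 and 3]{zl}. It equals $2(A_{n-1}\zeta(3)-B_{n-1})$, where $A_r$ and $B_r$ are Ap\'ery's numbers and $B_r>0$ for $r\ge1$; see \cite{beu} and \cite[\S2]{kr}. Since $\zeta(3)$ is irrational, $P_\emptyset\ne0$ for all $n\ge2$. Thus $\delta_0(\xi)=3$ for all regular $\xi>1$, and the limit (\ref{limit}) is $3$. \qed

The lower bounds in this paper concern the functions $P_{\s}(z)$. They do not exclude further cancellation at a particular point such as $z=1$.

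\begin{thebibliography}{99}

\bibitem{zl-exp}
{\sc Zlobin S.A.,} {\it Expanding multiple integrals into linear forms} // Matem. Zametki. 2005. V.~77. No.~5. P.~683--706.

\bibitem{vas}
{\sc Vasilyev D.V.,} {\it On small linear forms for the values of the Riemann zeta-function at odd integers} // Preprint No.~1 (558). Minsk: Nat. Acad. Sci. Belarus, Institute Math., 2001.

\bibitem{beu}
{\sc Beukers F.,} {\it A note on the irrationality of $\zeta(2)$ and $\zeta(3)$} // Bull. London Math. Soc. 1979. V.~11. P.~268--272.

\bibitem{zud}
{\sc Zudilin W.,} {\it Well-poised hypergeometric series and multiple integrals} // Uspekhi Matem. Nauk. 2002. V.~57. No.~4. P.~177--178.

\bibitem{kr}
{\sc Krattenthaler C., Rivoal T.,} {\it Hyperg\'eom\'etrie et fonction z\^eta de Riemann} // Mem. Amer. Math. Soc. 2007. V.~186. No.~875.

\bibitem{zl}
{\sc Zlobin S.A.,} {\it Properties of coefficients of certain linear forms in generalized polylogarithms} // J. Math. Sci. 2007. V.~146. No.~2. P.~5655--5668; arXiv:math/0511245.

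\bibitem{cfr}
{\sc Cresson J., Fischler S., Rivoal T.,} {\it S\'eries hyperg\'eom\'etriques multiples et polyz\^etas} // Bull. Soc. Math. France. 2008. V.~136. P.~97--145.

\bibitem{rv}
{\sc Rhin G., Viola C.,} {\it The group structure for $\zeta(3)$} // Acta Arith. 2001. V.~97. P.~269--293.

\bibitem{bz}
{\sc Brown F., Zudilin W.,} {\it On cellular rational approximations to $\zeta(5)$} // arXiv:2210.03391.

\bibitem{fr}
{\sc Fischler S., Rivoal T.,} {\it On the denominators of the Taylor coefficients of $G$-functions} // arXiv:1606.00706.

\bibitem{kerr}
{\sc Kerr M.,} {\it Motivic irrationality proofs} // arXiv:1708.03836.

\bibitem{gm}
{\sc Goncharov A.B., Manin Yu.I.,} {\it Multiple $\zeta$-motives and moduli spaces $\overline{\mathcal M}_{0,n}$} // Compos. Math. 2004. V.~140. P.~1--14.

\bibitem{brown}
{\sc Brown F.,} {\it Irrationality proofs for zeta values, moduli spaces and dinner parties} // arXiv:1412.6508.

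\bibitem{maz}
{\sc Mazur B.,} {\it Frobenius and the Hodge filtration (estimates)} // Ann. of Math. 1973. V.~98. P.~58--95.

\bibitem{bo}
{\sc Berthelot P., Ogus A.,} {\it Notes on crystalline cohomology} // Princeton Univ. Press, 1978.

\bibitem{ev}
{\sc Esnault H., Viehweg E.,} {\it Lectures on vanishing theorems} // DMV Seminar 20. Basel: Birkh\"auser, 1992.

\bibitem{katz}
{\sc Katz N.M.,} {\it Rigid local systems} // Ann. of Math. Studies 139. Princeton Univ. Press, 1996.

\bibitem{li}
{\sc Li L.,} {\it Wonderful compactification of an arrangement of subvarieties} // Michigan Math. J. 2009. V.~58. P.~535--563.

\bibitem{akr}
{\sc Abbott T.G., Kedlaya K.S., Roe D.,} {\it Bounding Picard numbers of surfaces using $p$-adic cohomology} // arXiv:math/0601508.

\bibitem{del}
{\sc Deligne P.,} {\it Th\'eorie de Hodge II, III} // Publ. Math. IH\'ES. 1971. V.~40. P.~5--57; 1974. V.~44. P.~5--77.

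\bibitem{di}
{\sc Deligne P., Illusie L.,} {\it Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham} // Invent. Math. 1987. V.~89. P.~247--270.

\bibitem{ev2}
{\sc Esnault H., Viehweg E.,} {\it Logarithmic de Rham complexes and vanishing theorems} // Invent. Math. 1986. V.~86. P.~161--194.

\bibitem{ds}
{\sc Dettweiler M., Sabbah C.,} {\it Hodge theory of the middle convolution} // Publ. RIMS Kyoto Univ. 2013. V.~49. P.~761--800.

\end{thebibliography}
\end{document}
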